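\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\isom}{\cong}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\st}{\ | \ }
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cat}[1]{\mathbf{#1}}
\renewcommand{\Vec}{\cat{Vec}}
\newcommand{\D}{\cat{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Step}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\bary}{bar}

\title{Interpolation and averaging in persistent homology}
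\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Persistent homology, interleaving distance, Lipschitz extension, barycenters, Wasserstein distance}
\subjclass[2020]{55N31, 54C20, 62R40, 18A25}

\begin{document}

\begin{abstract}
We determine when the outputs of persistent homology can be interpolated and averaged stably. Consider $(\R^k,\leq)$-indexed diagrams with at most $n$ critical values on each axis, in any category in which idempotents split. We prove that every Lipschitz map into these diagrams extends from a closed subset to an arbitrary metric space, with a loss of $O(kn)$ in the interleaving distance. This gives stable averages of barcodes, merge trees, multiparameter modules and persistent homology with integer coefficients. We show that the linear dependence on $n$ is optimal, already for the average of two barcodes. Finally, we prove that the space of all finite barcodes has no stable barycenter map for the $p$-Wasserstein distance, for any $1\leq p\leq\infty$.
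\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Bubenik and Scott~\cite{BS} view persistence as the study of diagrams indexed by $(\R,\leq)$ in an arbitrary category. They compare two diagrams by the interleaving distance, prove a stability theorem for every functor, and show that for finite barcodes the interleaving distance is the bottleneck distance. These results concern two diagrams at a time. In this paper we study families of diagrams.

\subsection{Motivation}

Applications usually produce many diagrams, one for each sample or each value of a parameter. One then wants to replace a sample by its average, or to predict the diagram at a new parameter value. The result should be an object of the same kind, so that it can be read in the same way. It should also be stable, since otherwise the stability of persistent homology is lost in the last step.

The known averages of barcodes give up one of these two requirements. Our aim is to decide whether this is necessary, and to find the exact price of keeping both.

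\subsection{Prior work}

Mileyko, Mukherjee and Harer~\cite{MMH} proved that persistence diagrams have Fr\'echet means, and Turner, Mileyko, Mukherjee and Harer~\cite{TMMH} gave an algorithm for them. These means need not be unique and do not vary continuously. Munch et al.~\cite{Munch} restored continuity by letting the mean be a probability measure on diagrams. Bubenik~\cite{Bub} introduced persistence landscapes, which are averaged in a Banach space. An average of landscapes need not be the landscape of a barcode.

On the side of interpolation, the lemma of Chazal et al.~\cite{CCGGO,CdSGO} joins two $\eps$-interleaved persistence modules by a path of length $\eps$. Bubenik, de Silva and Nanda~\cite{BdSN} used Kan extensions to treat larger families. They extend a nonexpansive family of modules to any larger metric space, provided that the family is \emph{coherent}, meaning that its interleavings can be chosen compatibly. They also show that nonexpansive extension can fail without this hypothesis.

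The closest results in metric geometry concern unordered $Q$-tuples of points in Euclidean space. Almgren showed that these form an absolute Lipschitz retract, with a constant depending on $Q$; see~\cite{DS}. Lang and Schlichenmaier~\cite{LS} give general extension theorems under dimension and connectivity hypotheses.

\subsection{Our contributions}

Our main result is an extension theorem that needs no coherence hypothesis (Theorem~\ref{thm:extension}). Let $\D$ be any category in which idempotents split. Every Lipschitz family of $(\R^k,\leq)$-indexed diagrams in $\D$ with at most $n$ critical values on each axis extends from a closed subset to any metric space. The new diagrams again have at most $n$ critical values on each axis, and the Lipschitz constant grows by a factor $O(kn)$. The size of the objects in the diagrams plays no role.

As a consequence, such diagrams have barycenters (Corollary~\ref{cor:barycenter}). Moving one member of a sample of size $N$ by $\eps$ moves the barycenter by $O(kn\eps/N)$. The same construction covers barcodes, merge trees, multiparameter modules and integer coefficients. Its key step is in Section~\ref{sec:steady}, where we show that nearby diagrams become isomorphic after smoothing and restricting to suitable parameter values.

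In Section~\ref{sec:obstruction} we prove that the factor $n$ cannot be improved. For every continuous rule for averaging two barcodes, there are two barcodes with $n$ bars whose average is at least $n/4$ times as far from one of them as they are from each other (Theorem~\ref{thm:necklace}). So the best constant for extension, for barycenters and for two-point averages has order exactly $n$. The same example rules out stable averages for the $p$-Wasserstein distance when $p>1$.

This example gives no obstruction when $p=1$. In Section~\ref{sec:w1} we treat that case by a different argument, which turns a stable barycenter map into an embedding of the planar transportation norm in $L_1$. Thus finite barcodes have no stable barycenter map for any $1\leq p\leq\infty$, and no stable vectorization of them has a stable decoder (Corollary~\ref{cor:final}).

\subsection{Comparison with other recent work}

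Farahbakhsh Touli, Hotz and Bin Masood~\cite{THM} study the computation of an average merge tree for the interleaving distance. Our results concern the existence and stability of averages, and we make no claim about efficient computation. Majhi, Mitra and Virk~\cite{MMV} study the asymptotic dimension of spaces of modules with bounded presentations. Bubenik~\cite{Bub26} shows that landscapes give Lipschitz maps from barcodes to $L^p$ for every $p$, and Bubenik and Wagner~\cite{BW} give obstructions to embedding barcodes in Hilbert space. Our negative results concern maps in the opposite direction.

We use several known ideas. Smoothing by images appears in~\cite{CdSGO} and, as erosion, in~\cite{Bj}. Restriction of interleaved modules to a grid is used in~\cite{BaSc}. Working at the scale of the distance to the given subset is Whitney's method. The parity argument of Section~\ref{sec:obstruction} is the classical obstruction to a mean on the circle~\cite{Aum,Eck}. Section~\ref{sec:w1} rests on a theorem of Naor and Schechtman~\cite{NS}.

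\section{Background}
\label{sec:background}

We fix notation for diagrams and barcodes, define means and barycenters, and explain how we take images in a general category.

\subsection{Diagrams and interleavings}

A \emph{diagram} is a functor $F:(\R^k,\leq)\to\D$. For $s\in\R^k$ and $c\in\R$, we write $s+c$ for the point obtained by adding $c$ to every coordinate. The standard basis vectors are $e_1,\ldots,e_k$.

An \emph{$\eps$-interleaving} of $F$ and $G$ is a pair of natural families of morphisms $\alpha:F(s)\to G(s+\eps)$ and $\beta:G(s)\to F(s+\eps)$ whose composites are $F(s\leq s+2\eps)$ and $G(s\leq s+2\eps)$. The infimum of such $\eps$ is the \emph{interleaving distance} $d(F,G)$. It is an extended pseudometric, it is not increased by applying a functor, and $F$ and $G$ are $\eps$-interleaved whenever $d(F,G)<\eps$. This is proved in~\cite[Section 3]{BS} for $k=1$, and the proofs are the same for all $k$.

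\begin{definition}
A \emph{critical set} for $F$ is a tuple $(C_1,\ldots,C_k)$ of finite subsets of $\R$ with the following property. If $s\leq t$ and $(s_i,t_i]\cap C_i=\emptyset$ for all $i$, then $F(s\leq t)$ is an isomorphism. For $n\geq1$, let $\Step_n(\D)$ be the class of diagrams that have a critical set with $\abs{C_i}\leq n$ for all $i$.
\end{definition}

\begin{example}
Let $\Vec$ be the category of finite-dimensional vector spaces over a field. A multiparameter module presented by a total of $n$ generators and relations lies in $\Step_n(\Vec)$. For $k=1$, so does a module whose bars are of the form $[b,e)$ and have $n$ distinct endpoints, however many bars there are. A finite merge tree is a diagram of finite sets with a critical set. So is, in the appropriate category, the result of applying any functor to a filtered finite complex.
\end{example}

\subsection{Barcodes}

Let $\B$ be the set of finite multisets of bounded intervals $[b,e)$, and let $\B_n$ consist of those with at most $n$ bars. We regard a bar as the point $(b,e)$ in the half-plane $\mathbb{H}=\{b<e\}$, with the $\ell_\infty$ metric. In a partial matching of two barcodes, a matched pair costs the distance between its two points, and an unmatched bar costs its distance $(e-b)/2$ to the diagonal. The \emph{$p$-Wasserstein distance} $W_p$ is the least $\ell_p$ norm of the costs of a partial matching. The \emph{bottleneck distance} is $d_B=W_\infty$. We have $d_B\leq W_p$, and $W_p\leq(2n)^{1/p}d_B$ on $\B_n$.

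A one-parameter diagram in $\Vec$ with a critical set is a finite direct sum of interval modules, and the interleaving distance between two such diagrams is the bottleneck distance between their barcodes~\cite[Theorems 4.6 and 4.16]{BS}.

\subsection{Means and barycenters}

Let $Y$ be a subset of a metric space $(Z,d)$. When we start from a pseudometric, we first identify points at distance zero.

\begin{definition}
A \emph{mean} on $Y$ is a map $M:Y\times Y\to Z$ with $M(x,x)=x$ and $M(x,y)=M(y,x)$. It has \emph{constant} $K$ if
\[
d\bigl(M(x,y),M(x',y')\bigr)\leq K\,\frac{d(x,x')+d(y,y')}{2}.
\]
Let $\mathcal{P}(Y)$ be the set of finitely supported probability measures on $Y$. Give it the Kantorovich distance, which is the least expected distance over all couplings. A \emph{barycenter map} on $Y$ with \emph{constant} $K$ is a $K$-Lipschitz map $\bary:\mathcal{P}(Y)\to Z$ that sends the point mass at $x$ to $x$.
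\end{definition}

Write $\bary(x_1,\ldots,x_N)$ for the barycenter of the empirical measure of a sample. Then
\begin{equation}\label{eq:sample}
d\bigl(\bary(x_1,\ldots,x_N),\bary(y_1,\ldots,y_N)\bigr)\leq\frac KN\sum_{j=1}^N d(x_j,y_j).
\end{equation}
Taking $N=2$, a barycenter map gives a mean with the same constant.

\subsection{Images}
\label{sec:images}

Assume that idempotents split in $\D$. This holds for sets, groups, topological spaces and every abelian category.

Given a set of diagrams in $\D$, choose a small full subcategory that contains their values and in which idempotents split. Embed it in its category of presheaves of sets. The embedding is fully faithful, so it does not change interleavings. Images of presheaves are computed objectwise, so we may argue with elements. A retract of an object of our subcategory is again isomorphic to such an object.

For $p\leq q$, let $F[p,q]$ be the image of $F(p\leq q)$. If $p\leq\tilde p$, $q\leq\tilde q$ and $\tilde p\leq\tilde q$, then $F(q\leq\tilde q)$ induces a map $F[p,q]\to F[\tilde p,\tilde q]$. The \emph{$c$-smoothing} of $F$ is the diagram of presheaves
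\[
F^c(s)=F[s-c,s+c].
\]
The maps $F(s)\to F^c(s+c)$ and $F^c(s)\to F(s+c)$ form a $c$-interleaving.

\section{Steady points of diagrams}
\label{sec:steady}

Critical sets are not stable, since a small perturbation can create critical values anywhere. In this section we show that a long gap in the critical set of one diagram nevertheless controls the smoothings of all nearby diagrams. Throughout, $\eps>0$ and $\rho=2k\eps$.

\begin{definition}
A diagram $F$ is \emph{$\eps$-steady} at $s\in\R^k$ if for each $i$ there is a diagram $G_i$ such that $G_i$ is $\eps$-interleaved with $F$, and $G_i$ has a critical set whose $i$th part is disjoint from $[s_i-4\rho,s_i+4\rho]$.
\end{definition}

The diagrams $G_i$ may depend on both $s$ and $i$. No compatibility between their interleavings is assumed.

\begin{lemma}\label{lem:steady}
Let $F$ be $\eps$-steady at $s$. Let $p\leq\tilde p$ and $q\leq\tilde q$ be points of the box $s+[-3\rho,3\rho]^k$ with $p+\rho\leq q$ and $\tilde p+\rho\leq\tilde q$. Then $F[p,q]\to F[\tilde p,\tilde q]$ is an isomorphism.
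\end{lemma}

\begin{proof}
The map is the composite of a surjection $F[p,q]\to F[p,\tilde q]$ and an inclusion $F[p,\tilde q]\subseteq F[\tilde p,\tilde q]$. We treat the two in turn, lowering one coordinate at a time.

For the inclusion, put $u_i=\rho+\tilde p_i-p_i$, and define points by
\[
p^0=\tilde p,\qquad p^i=p^{i-1}+2\eps-u_ie_i.
\]
Then $p^k=p$. The points $p^i-\eps\leq p^{i-1}+\eps$ differ only in their $i$th coordinates, and these lie in $[p_i-\rho,\tilde p_i+\rho]$. So $G_i(p^i-\eps\leq p^{i-1}+\eps)$ is an isomorphism. The morphism $F(p^{i-1}\leq p^{i-1}+2\eps)$ factors through $G_i(p^{i-1}+\eps)$. By naturality of the interleaving, it therefore factors as
\[
F(p^{i-1})\to G_i(p^{i-1}+\eps)\isom G_i(p^i-\eps)\to F(p^i)\to F(p^{i-1}+2\eps).
\]
Since $p^{i-1}+2\eps\leq\tilde p+\rho\leq\tilde q$, we get $F[p^{i-1},\tilde q]\subseteq F[p^i,\tilde q]$. Hence $F[\tilde p,\tilde q]\subseteq F[p,\tilde q]$.

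For the surjection, put $v_i=\rho+\tilde q_i-q_i$, and define
\[
q^0=\tilde q,\qquad q^i=q^{i-1}+2\eps-v_ie_i.
\]
Then $q^k=q$, and $q^i\geq p+2\eps$ for $i\geq1$. As before, $G_i(q^i-\eps\leq q^{i-1}+\eps)$ is an isomorphism. Suppose that two elements of $F(p)$ have the same image in $F(q^{i-1})$. Their images in $G_i(p+\eps)$ then agree in $G_i(q^{i-1}+\eps)$, and hence in $G_i(q^i-\eps)$. Mapping back to $F$, the two elements agree in $F(q^i)$. By induction, elements that agree in $F(\tilde q)$ already agree in $F(q)$.
\end{proof}

\begin{proposition}\label{prop:core}
Let $F$ be $\eps$-steady at every point of a set $S=S_1\times\cdots\times S_k$, and let $c\in[\rho/2,\rho]$.
\begin{enumerate}
\item For $s\in S$, the presheaf $F^c(s)$ is a retract of $F(s+c)$. So $F^c|_S$ may be regarded as taking values in $\D$.
\item Let $(C_1,\ldots,C_k)$ be a critical set for $F$. If $s\leq t$ lie in $S$ and $(s_i,t_i]\cap C_i=\emptyset$ for all $i$, then $F^c(s\leq t)$ is an isomorphism.
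\item Let $G$ be $\eps$-interleaved with $F$ and $\eps$-steady at every point of $S$. Then $F^c|_S\isom G^{c'}|_S$ for every $c'\in[\rho/2,\rho]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{lem:steady}, the composite $F[s-c,s+c]\to F(s+c)\to F[s+c,s+c+\rho]$ is an isomorphism.

(2) Since $S$ is a product, we may assume that $t=s+ue_i$. If $u\leq2c$, apply Lemma~\ref{lem:steady} at $s$. Otherwise factor the morphism as
\[
F^c(s)\to F^c(s+ce_i)\to F^c(t-ce_i)\to F^c(t).
\]
The outer maps are isomorphisms by Lemma~\ref{lem:steady} at $s$ and at $t$. The middle map is induced by two morphisms of $F$. One changes the $i$th coordinate from $s_i$ to $t_i-2c$, and the other changes it from $s_i+2c$ to $t_i$. Both are isomorphisms, so the middle map is too.

(3) For $s\in S$, the natural maps $F^c(s)\leftarrow F[s-\rho,s+c]\to F^\rho(s)$ are isomorphisms by Lemma~\ref{lem:steady}. The same holds for $G$, so we may assume that $c=c'=\rho$. One fixed interleaving induces maps
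\[
F^\rho(s)\to G^\rho(s+\eps)\to F^\rho(s+2\eps)\to G^\rho(s+3\eps),
\]
natural in $s$. The composite of any two consecutive maps is a morphism of $F^\rho$ or of $G^\rho$. Since $\rho+3\eps\leq3\rho$, both composites are isomorphisms by Lemma~\ref{lem:steady}. Therefore the middle map is an isomorphism, and so is the first. Finally, $G^\rho(s)\to G^\rho(s+\eps)$ is a natural isomorphism on $S$, again by Lemma~\ref{lem:steady}.
\end{proof}

\section{Extension of families of diagrams}
\label{sec:extension}

In this section we prove our main theorem and deduce the existence of barycenters.

\begin{theorem}[Extension Theorem]\label{thm:extension}
Let $\D$ be a category in which idempotents split. Let $A$ be a nonempty closed subset of a metric space $(X,d_X)$. Every $\lambda$-Lipschitz map $f:A\to\Step_n(\D)$ extends to a $7000kn\lambda$-Lipschitz map $\hat f:X\to\Step_n(\D)$.

If $k=1$, $\D=\Vec$ and every $f(a)$ has at most $m$ bars, then so does every $\hat f(x)$.
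\end{theorem}

If $\lambda=0$, extend by a constant. Otherwise we rescale $d_X$ so that $\lambda=1$. For each $a\in A$, fix a critical set $(C_1(a),\ldots,C_k(a))$ for $f(a)$ with parts of size at most $n$. Write $\delta(x)=\dist(x,A)$.

The diagram $\hat f(x)$ will be a smoothing of a nearby diagram $f(a)$, reparametrized so that only steady points are used.

\subsection{Reparametrizations}

We first build the reparametrizations. The difficulty is to make them depend on $x$ in a Lipschitz way, which we do by averaging over a threshold.

\begin{lemma}\label{lem:reparam}
There are nondecreasing right-continuous functions $\psi_{x,i}:\R\to\R$, for $x\in X\setminus A$ and $1\leq i\leq k$, with the following properties for all $u\in\R$.
\begin{enumerate}
\item We have $u\leq\psi_{x,i}(u)\leq u+250kn\delta(x)$.
\item There is an $a\in A$ with $d_X(x,a)<2\delta(x)$ and $\dist(\psi_{x,i}(u),C_i(a))>45k\delta(x)$.
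\item If $\eta=d_X(x,x')\leq\frac1{11}\min(\delta(x),\delta(x'))$, then $\psi_{x,i}(u)\leq\psi_{x',i}(u+3000kn\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$ and drop it from the notation. Put $\kappa=50k$ and $\delta=\delta(x)$. Define
\[
g_x(s)=\sup_{a\in A}\Bigl(\min\bigl(\dist(s,C(a)),\,3\kappa\delta\bigr)-3\kappa\bigl(d_X(x,a)-\delta\bigr)\Bigr).
\]
This function is $1$-Lipschitz in $s$. It is $9\kappa$-Lipschitz in $x$, because $\delta(x)$ and $d_X(x,a)$ are $1$-Lipschitz. For $0\leq\tau\leq1$, let
\[
L_{x,\tau}(s)=\sup\{r\leq s\st g_x(r)>(1+\tau)\kappa\delta\}.
\]

Choose $a$ with $d_X(x,a)<7\delta/6$. If $\dist(r,C(a))\geq5\kappa\delta/2$, then $g_x(r)>2\kappa\delta$. The remaining points $r$ form at most $n$ open intervals of length $5\kappa\delta$, and these cannot cover $[s-5n\kappa\delta,s]$. Hence
\begin{equation}\label{eq:L}
s-5n\kappa\delta\leq L_{x,\tau}(s)\leq s.
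\end{equation}
The function $L_{x,\tau}(s)$ is nondecreasing in $s$ and nonincreasing in $\tau$. Define
\[
\varphi_x(s)=\int_0^1L_{x,\tau}(s)\,d\tau,\qquad\psi_x(u)=\sup\{s\st\varphi_x(s)\leq u\}.
\]
Since $\varphi_x$ is nondecreasing, $\psi_x$ is nondecreasing and right-continuous. Property (1) follows from~\eqref{eq:L}.

For (2), let $s=\psi_x(u)$. Suppose that $g_x(s)<\kappa\delta$. Then $g_x<\kappa\delta$ on an open interval around $s$. Every $L_{x,\tau}$ is constant on this interval, and so is $\varphi_x$. This contradicts the definition of $s$. Hence $g_x(s)\geq\kappa\delta$, and for some $a$ the expression in the supremum exceeds $45k\delta$. As $d_X(x,a)\geq\delta$, this forces $\dist(s,C(a))>45k\delta$. As the first term is at most $3\kappa\delta$, it also forces $d_X(x,a)<2\delta$.

For (3), put $\delta'=\delta(x')$ and $\sigma=11\eta/\delta'\leq1$. Let $\tau\leq1-\sigma$. If $g_{x'}(r)>(1+\tau+\sigma)\kappa\delta'$, then
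\[
g_x(r)>(1+\tau)\kappa\delta'+11\kappa\eta-9\kappa\eta\geq(1+\tau)\kappa\delta.
\]
So $L_{x,\tau}\geq L_{x',\tau+\sigma}$. We integrate this over $\tau\in[0,1-\sigma]$ and use~\eqref{eq:L} for the remaining values of $\tau$. This gives
\[
\varphi_x(s)\geq\int_\sigma^1L_{x',\tau}(s)\,d\tau+\sigma(s-5n\kappa\delta)\geq\varphi_{x'}(s)-5n\kappa\delta\sigma.
\]
Since $\delta\leq12\delta'/11$, the last term is at most $60n\kappa\eta=3000kn\eta$. Thus $\varphi_x(s)\leq u$ implies $\varphi_{x'}(s)\leq u+3000kn\eta$, which proves (3).
\end{proof}

\subsection{The extension}

Let $\psi_x=\psi_{x,1}\times\cdots\times\psi_{x,k}:\R^k\to\R^k$, and let $S_x$ be its image. This is a product set.

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
For $x\in A$, put $a(x)=x$ and $\hat f(x)=f(x)$. For $x\notin A$, choose $a(x)\in A$ with $d_X(x,a(x))\leq2\delta(x)$, and put
\[
F_x=f(a(x)),\qquad c(x)=10k\delta(x),\qquad\hat f(x)=F_x^{c(x)}\circ\psi_x.
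\]

We first check that $\hat f(x)\in\Step_n(\D)$. Take $\eps=5\delta(x)$, so that $\rho=c(x)$ and $4\rho=40k\delta(x)$. The points $a$ given by Lemma~\ref{lem:reparam}(2) satisfy $d(f(a),F_x)\leq4\delta(x)<\eps$. So $F_x$ is $\eps$-steady at every point of $S_x$. By Proposition~\ref{prop:core}(1), $\hat f(x)$ is a diagram in $\D$. For $z\in C_i(a(x))$, let $u_z$ be the least $u$ with $\psi_{x,i}(u)\geq z$, which exists by right-continuity. Then $z\in(\psi_{x,i}(u),\psi_{x,i}(v)]$ if and only if $u_z\in(u,v]$. By Proposition~\ref{prop:core}(2), the numbers $u_z$ form a critical set for $\hat f(x)$.

Smoothing and reparametrizing each send an interval module to an interval module or to zero, and both preserve direct sums. This gives the claim about bars.

Next, $F_x$ is $c(x)$-interleaved with its smoothing. With Lemma~\ref{lem:reparam}(1), this gives
\begin{equation}\label{eq:near}
d\bigl(\hat f(x),f(a(x))\bigr)\leq260kn\delta(x)\qquad\text{for all }x\in X.
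\end{equation}
Now let $x\neq x'$, and write $\eta=d_X(x,x')$, $\delta=\delta(x)$ and $\delta'=\delta(x')$. We may assume that $\delta'\leq\delta$.

Suppose first that $\eta>\delta'/11$. Then $\delta+\delta'\leq2\delta'+\eta<23\eta$. By~\eqref{eq:near},
\[
d(\hat f(x),\hat f(x'))\leq260kn(\delta+\delta')+2(\delta+\delta')+\eta\leq7000kn\eta.
\]

Suppose instead that $\eta\leq\delta'/11$, so that $\delta'\geq11\delta/12$. Take $\eps=5\delta$ again. Consider $a(x)$, $a(x')$, and the points $a$ given by Lemma~\ref{lem:reparam}(2) for $x'$. They all lie within $2\delta+\eta<5\delta/2$ of $x$, so any two of the corresponding diagrams are $\eps$-interleaved. Also $45k\delta'>40k\delta=4\rho$. Hence both $F_x$ and $F_{x'}$ are $\eps$-steady at every point of $S_{x'}$. Since $c(x')\in[\rho/2,\rho]$, Proposition~\ref{prop:core}(3) gives
\[
\hat f(x')\isom F_x^{c(x)}\circ\psi_{x'}.
\]
So $\hat f(x)$ and $\hat f(x')$ are reparametrizations of a single diagram. Put $\theta=3000kn\eta$. By Lemma~\ref{lem:reparam}(3), we have $\psi_x(u)\leq\psi_{x'}(u+\theta)$ and $\psi_{x'}(u)\leq\psi_x(u+\theta)$ for all $u\in\R^k$. Applying $F_x^{c(x)}$ to these inequalities gives a $\theta$-interleaving of $\hat f(x)$ and $\hat f(x')$.
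\end{proof}

\subsection{Barycenters}

\begin{corollary}[Stable barycenters]\label{cor:barycenter}
Let $\D$ be a category in which idempotents split. Every set $Y$ of diagrams in $\Step_n(\D)$ at finite distances from each other has a barycenter map with values in $\Step_n(\D)$ and constant $7000kn$.

In particular, $\B_n$ has a barycenter map with values in $\B_n$ and constant $14000n$ for the bottleneck distance. The same map has constant $14000n(2n)^{1/p}$ for $W_p$.
\end{corollary}

\begin{proof}
The point masses form a closed subset of $\mathcal{P}(Y)$ that is isometric to $Y$. Apply Theorem~\ref{thm:extension} to the map that sends each point mass to its diagram. A barcode in $\B_n$ has at most $2n$ endpoints, and a barcode at finite distance from it has only bounded bars. The last claim follows from $d_B\leq W_p\leq(2n)^{1/p}d_B$.
\end{proof}

\section{An obstruction to averaging}
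\label{sec:obstruction}

In this section we show that the factor $n$ in Section~\ref{sec:extension} is necessary. The obstruction is a ring of bars that returns to itself after each bar has moved only one step. It applies to every continuous mean, with no bound on the number of bars in the output.

\begin{theorem}[Continuous means are inaccurate]\label{thm:necklace}
Let $n$ be a positive multiple of $8$. Let $M:\B_n\times\B_n\to\B$ be a mean that is continuous for the bottleneck distance. Then there are $x,y\in\B_n$ such that
\[
W_p(x,y)\leq\tfrac12n^{1/p}\quad\text{for all }1\leq p\leq\infty,\qquad\text{and}\qquad d_B(M(x,y),x)\geq\tfrac18n.
\]
\end{theorem}

\begin{proof}
Write $n=8q$ and $o=(0,10q)$. The $\ell_\infty$ sphere of radius $q$ around $o$ is a square of perimeter $n$. Its points are at distance at least $4q$ from the diagonal. Let $z:\R/n\Z\to\mathbb{H}$ go once around this square at unit speed, and put
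\[
x_t=\{z(j+t)\st j=0,\ldots,n-1\}.
\]
Then $x_{t+1}=x_t$, so $t\mapsto x_t$ is a loop indexed by $\R/\Z$. Any two barcodes on this loop satisfy $W_p(x_s,x_t)\leq n^{1/p}/2$.

Suppose that $d_B(M(x_s,x_t),x_s)<q$ for all $s$ and $t$. Then exactly $n$ bars of $M(x_s,x_t)$ are matched to bars of $x_s$. These are different from $o$, and are at distance more than $3q$ from the diagonal. Call them \emph{long}. All other bars are at distance less than $q$ from the diagonal. Identify the plane with $\mathbb{C}$, and define
\[
\Theta(s,t)=\prod_{w}\frac{w-o}{\abs{w-o}}\in S^1,
\]
where $w$ runs over the long bars of $M(x_s,x_t)$.

A matching of small cost between two of these barcodes matches long bars bijectively to long bars. So $\Theta:(\R/\Z)^2\to S^1$ is continuous. It is symmetric, so it has the same degree on the two factors. Its degree on the diagonal is the sum of these, and is therefore even.

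On the other hand, $M(x_t,x_t)=x_t$. As $t$ goes from $0$ to $1$, the $n$ points of $x_t$ trace consecutive arcs that together go once around $o$. So the degree of $\Theta$ on the diagonal is $\pm1$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:lower}
Let $n$ be a positive multiple of $8$. If a mean $\B_n\times\B_n\to\B$ has constant $K$ for $W_p$, then $K\geq\frac12n^{1-1/p}$.
\end{corollary}

\begin{proof}
Such a mean is continuous for $d_B$, by the comparison of $d_B$ and $W_p$. For $x$ and $y$ as in Theorem~\ref{thm:necklace}, we get $n/8\leq W_p(M(x,y),M(x,x))\leq Kn^{1/p}/4$.
\end{proof}

Thus the best constant for a mean or a barycenter map on $(\B_n,d_B)$ lies between $n/2$ and $14000n$. By functoriality, the lower bound passes to other categories.

\begin{corollary}[Optimality]\label{cor:optimal}
Let $k\geq1$, and let $\D$ be the category of finite pointed sets, of finitely generated abelian groups, or of finite-dimensional vector spaces over a field. Let $n$ be a positive multiple of $8$. For $\Step_{2n}(\D)$, the constants in Theorem~\ref{thm:extension} and Corollary~\ref{cor:barycenter} cannot be replaced by any number less than $n/2$.
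\end{corollary}

\begin{proof}
For $x\in\B_n$ and $u\in\R^k$, let $P_x(u)$ consist of a base point and the bars of $x$ that contain $u_1$. The morphisms send a bar to itself while it is alive, and to the base point afterwards. A partial matching of cost $\eps$ gives an $\eps$-interleaving, so $d(P_x,P_y)\leq d_B(x,y)$. For the other two categories, apply the free functor that sends the base point to zero. This gives a $1$-Lipschitz map $\B_n\to\Step_{2n}(\D)$.

In the other direction, restrict a diagram to the line $u_1=\cdots=u_k$ and apply a functor to $\Vec$. In the three cases we use the free functor above, the tensor product with $\mathbb{Q}$, and the identity. Taking the barcode gives a $1$-Lipschitz left inverse of the first map.

An extension theorem with constant $K$ gives a barycenter map with constant $K$, as in Corollary~\ref{cor:barycenter}. Composing with the two maps above gives a mean on $(\B_n,d_B)$ with constant $K$. Now apply Corollary~\ref{cor:lower}.
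\end{proof}

\section{The $1$-Wasserstein distance}
\label{sec:w1}

Corollary~\ref{cor:lower} gives no growth when $p=1$. In this section we use large samples in place of pairs. A small change in a sample moves the bars of its barycenter along short segments. Averaging these segments gives a linear rule for transporting mass, and such a rule cannot be bounded.

\begin{theorem}\label{thm:w1}
There is no barycenter map $\mathcal{P}(\B)\to\B$ with a finite constant for $W_1$.
\end{theorem}

We will use the following result, and one lemma on matchings.

\begin{theorem}[Naor and Schechtman~\cite{NS}]\label{thm:NS}
Give the probability measures on the grid $\{0,\ldots,\ell\}^2\subset\R^2$ the Kantorovich distance. Every embedding of this space in an $L_1$ space has distortion at least $c\sqrt{\log\ell}$, where $c>0$ is an absolute constant.
\end{theorem}

For $x,y\in\B$, fix an optimal partial matching for $W_1$. Join each matched bar of $x$ to its partner by an oriented segment. Join each unmatched bar of $x$ to its nearest point on the diagonal, and join each unmatched bar of $y$ from its nearest point on the diagonal. Let $\sigma(x,y)$ be the $\R^2$-valued measure on $\mathbb{H}$ given by integration along these segments.

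We pair such measures with smooth compactly supported $1$-forms on $\mathbb{H}$, and we measure their total variation with the $\ell_\infty$ norm on $\R^2$. Write $\langle h,x\rangle$ for the sum of a function $h$ over the bars of $x$. Then for $h\in C_c^\infty(\mathbb{H})$,
\begin{equation}\label{eq:sigma}
\norm{\sigma(x,y)}\leq W_1(x,y),\qquad\sigma(x,y)(dh)=\langle h,y\rangle-\langle h,x\rangle.
\end{equation}

\begin{lemma}\label{lem:loop}
For every smooth compactly supported $1$-form $\omega$ on $\mathbb{H}$, there are $C,r>0$ with the following property. If $x,y,y',z\in\B$ and
\[
L=W_1(x,y)+W_1(y,z)+W_1(x,y')+W_1(y',z)<r,
\]
then
\[
\bigl|\bigl(\sigma(x,y)+\sigma(y,z)-\sigma(x,y')-\sigma(y',z)\bigr)(\omega)\bigr|\leq CL^2.
\]
\end{lemma}

\begin{proof}
Reverse the segments of the last two terms. Every bar of the four barcodes then has one incoming and one outgoing segment. So the segments form closed polygons, and arcs with both ends on the diagonal, of total length $L$. Let $r$ be the distance from the support of $\omega$ to the diagonal. Then the arcs miss this support. A constant form has integral zero around a closed polygon. Subtracting the value of $\omega$ at one vertex, we see that a polygon of length $L'$ contributes at most $CL'^2$. Now sum over the polygons.
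\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:w1}]
Suppose that $\bary$ is a barycenter map with constant $K$. Fix $\ell$, and translate the grid $\{0,\ldots,\ell\}^2$ into $\mathbb{H}$ so that it is at distance at least $10\ell$ from the diagonal. Let $V$ be its set of vertices, and let $E$ be its set of unit edges, oriented upward and to the right. Let $\partial:\R^E\to\R^V$ send an edge to its head minus its tail. For $\nu\in\R^V$ with total sum zero, put
\[
\norm{\nu}=\min\{\norm{w}_1\st\partial w=\nu\}.
\]
This is the Kantorovich norm for the graph metric on the grid.

\smallskip\noindent\emph{Random samples.}
Let $N$ be large. Choose independently a uniform $\xi\in\{1,\ldots,N^3\}^E$ and uniform $\theta^1,\ldots,\theta^N\in\{1,\ldots,N^2\}^E$. Put $u^j=\xi+\theta^j$ and $u=(u^1,\ldots,u^N)$. Let $b\in\Z^V$ be a constant vector, large enough that all the vectors $b+\partial(\cdot)$ below are positive. We regard these vectors as barcodes, and define
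\[
Y(u)=\bary(b+\partial u^1,\ldots,b+\partial u^N).
\]
For an edge $e$, let $u+e^j$ denote the result of adding $e$ to $u^j$. By~\eqref{eq:sample},
\begin{equation}\label{eq:step}
W_1(Y(u),Y(u+e^j))\leq K/N,\qquad W_1(Y(u),b+\partial\xi)\leq KN^2\abs{E}.
\end{equation}
Adding $m$ fixed terms of the form $e^j$ to $u$ changes its law by at most $m/N^2$ in total variation. Define
\[
\Phi_N(e)=\sum_{j=1}^N\Ex\,\sigma\bigl(Y(u),Y(u+e^j)\bigr).
\]
By~\eqref{eq:sigma} and~\eqref{eq:step}, $\norm{\Phi_N(e)}\leq K$. In what follows, implied constants may depend on $K$, $\ell$ and the test function or form, but not on $N$.

\smallskip\noindent\emph{Boundaries.}
Let $h\in C_c^\infty(\mathbb{H})$. By~\eqref{eq:sigma}, $\Phi_N(e)(dh)$ is the sum over $j$ of the expectations of
\[
\langle h,Y(u+e^j)\rangle-\langle h,Y(u)\rangle.
\]
Each of these random variables is $O(1/N)$. In the $j$th one, replace $u$ by $u+e^1+\cdots+e^{j-1}$. This changes its expectation by $O(1/N^2)$, and the new sum telescopes. Hence
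\[
\Phi_N(e)(dh)=\Ex\bigl(\langle h,Y(u+e^1+\cdots+e^N)\rangle-\langle h,Y(u)\rangle\bigr)+O(1/N).
\]
Adding $e$ to every $u^j$ is the same as adding $e$ to $\xi$. So the average over the coordinate $\xi_e$ telescopes as well. It equals $N^{-3}$ times the difference between the values of $\langle h,Y\rangle$ at $\xi_e=N^3+1$ and at $\xi_e=1$. By the second bound in~\eqref{eq:step}, this difference is $N^3\langle h,\partial e\rangle+O(N^2)$. Therefore
\begin{equation}\label{eq:boundary}
\Phi_N(e)(dh)=\langle h,\partial e\rangle+O(1/N).
\end{equation}

\smallskip\noindent\emph{Cycles.}
Let $(e,f)$ and $(\tilde e,\tilde f)$ be the two directed paths around a unit square of the grid. Then $\partial(e+f)=\partial(\tilde e+\tilde f)$, so $Y(u+e^j+f^j)=Y(u+\tilde e^j+\tilde f^j)$. Apply Lemma~\ref{lem:loop} to
\[
x=Y(u),\quad y=Y(u+e^j),\quad y'=Y(u+\tilde e^j),\quad z=Y(u+e^j+f^j).
\]
Here $L\leq4K/N$, so the quantity in the lemma is $O(1/N^2)$. In its two terms that end at $z$, we may replace $u+e^j$ and $u+\tilde e^j$ by $u$. This changes their expectations by $O(1/N^3)$. Summing over $j$, we get
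\begin{equation}\label{eq:cycle}
\bigl(\Phi_N(e)+\Phi_N(f)-\Phi_N(\tilde e)-\Phi_N(\tilde f)\bigr)(\omega)=O(1/N).
\end{equation}

\smallskip\noindent\emph{The limit.}
Pass to a subsequence along which every $\Phi_N(e)$ converges in the weak-$*$ topology, and extend the limit $\Phi$ linearly to $\R^E$. The unit squares span the kernel of $\partial$. So by~\eqref{eq:cycle}, $\Phi(w)$ depends only on $\nu=\partial w$. Call it $T\nu$. Since $\norm{\Phi(e)}\leq K$, we have $\norm{T\nu}\leq K\norm{\nu}$. By~\eqref{eq:boundary}, $T\nu(dh)=\langle h,\nu\rangle$ for all $h\in C_c^\infty(\mathbb{H})$.

By linear programming duality, $\norm{\nu}=\langle h,\nu\rangle$ for some function $h$ on $V$ that is $1$-Lipschitz for the graph metric and vanishes at one vertex. This function is $2$-Lipschitz for the $\ell_\infty$ metric, and is bounded by $2\ell$. It therefore extends to a $2$-Lipschitz function with compact support in $\mathbb{H}$. Testing against mollifications of the extension gives $\norm{\nu}\leq2\norm{T\nu}$.

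The image of $T$ is finite-dimensional, so it lies in $L_1(\mu;\ell_\infty^2)$ for some measure $\mu$. This is an $L_1$ space, because $\ell_\infty^2$ is isometric to $\ell_1^2$. Thus the probability measures on the grid embed in an $L_1$ space with distortion at most $2K$ for the graph metric, and at most $2\sqrt2K$ for the Euclidean metric. For large $\ell$ this contradicts Theorem~\ref{thm:NS}.
\end{proof}

Combining the last two sections, we obtain the following.

\begin{corollary}[No stable average of barcodes]\label{cor:final}
Let $1\leq p\leq\infty$.
\begin{enumerate}
\item There is no barycenter map $\mathcal{P}(\B)\to\B$ with a finite constant for $W_p$.
\item Let $v$ be a Lipschitz map from $(\B,W_p)$ to a normed space. There is no Lipschitz map $r$ from the convex hull of $v(\B)$ to $(\B,W_p)$ with $r(v(x))=x$ for all $x\in\B$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is Corollary~\ref{cor:lower} for $p>1$, and Theorem~\ref{thm:w1} for $p=1$. If the map $r$ in (2) existed, then $\mu\mapsto r(\int v\,d\mu)$ would be a barycenter map with a finite constant.
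\end{proof}

\section{Future work}
\label{sec:future}

For the interleaving and bottleneck distances we have found the order of growth in $n$. For finite $p$ our bounds do not match. The best constant of a barycenter map on $(\B_n,W_p)$ lies between constant multiples of $n^{1-1/p}$ and $n^{1+1/p}$, and for $p=1$ we have shown only that it cannot be replaced by a single constant on all of $\B$. The proof of Theorem~\ref{thm:w1} needs large samples, so it leaves open whether two barcodes can be averaged stably for $W_1$.

We do not know whether the dependence on the number of parameters in Theorem~\ref{thm:extension} is necessary. It would also be useful to have a barycenter with the optimal order of stability that can be computed efficiently.

\begin{thebibliography}{99}

\bibitem{Aum}
G.~Aumann, \emph{\"Uber R\"aume mit Mittelbildungen}, Math. Ann. \textbf{119} (1944), 210--215.

\bibitem{BaSc}
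U.~Bauer and L.~Scoccola, \emph{Multi-parameter persistence modules are generically indecomposable}, Int. Math. Res. Not. (2025).

\bibitem{Bj}
H.~B. Bjerkevik, \emph{Stabilizing decomposition of multiparameter persistence modules}, Found. Comput. Math. (2025), arXiv:2305.15550.

\bibitem{Bub}
P.~Bubenik, \emph{Statistical topological data analysis using persistence landscapes}, J. Mach. Learn. Res. \textbf{16} (2015), 77--102.

\bibitem{Bub26}
P.~Bubenik, \emph{A Hilbert space embedding of persistence diagrams and barcodes}, arXiv:2608.08858.

\bibitem{BdSN}
P.~Bubenik, V.~de Silva and V.~Nanda, \emph{Higher interpolation and extension for persistence modules}, SIAM J. Appl. Algebra Geom. \textbf{1} (2017), 272--284.

\bibitem{BS}
P.~Bubenik and J.~A. Scott, \emph{Categorification of persistent homology}, Discrete Comput. Geom. \textbf{51} (2014), 600--627.

\bibitem{BW}
P.~Bubenik and A.~Wagner, \emph{Embeddings of persistence diagrams into Hilbert spaces}, J. Appl. Comput. Topol. \textbf{4} (2020), 339--351.

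\bibitem{CCGGO}
F.~Chazal, D.~Cohen-Steiner, M.~Glisse, L.~J. Guibas and S.~Y. Oudot, \emph{Proximity of persistence modules and their diagrams}, Proc. 25th Symposium on Computational Geometry, 2009, 237--246.

\bibitem{CdSGO}
F.~Chazal, V.~de Silva, M.~Glisse and S.~Oudot, \emph{The structure and stability of persistence modules}, Springer, 2016.

\bibitem{DS}
C.~De Lellis and E.~N. Spadaro, \emph{$Q$-valued functions revisited}, Mem. Amer. Math. Soc. \textbf{211} (2011), no.~991.

\bibitem{Eck}
B.~Eckmann, \emph{R\"aume mit Mittelbildungen}, Comment. Math. Helv. \textbf{28} (1954), 329--340.

\bibitem{THM}
E.~Farahbakhsh Touli, I.~Hotz and T.~Bin Masood, \emph{Towards computing average merge tree based on the interleaving distance}, arXiv:2603.00783.

\bibitem{LS}
U.~Lang and T.~Schlichenmaier, \emph{Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not. (2005), 3625--3655.

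\bibitem{MMV}
S.~Majhi, A.~Mitra and \v{Z}.~Virk, \emph{Asymptotic dimension of persistence modules of bounded presentation}, arXiv:2611.16965.

\bibitem{MMH}
Y.~Mileyko, S.~Mukherjee and J.~Harer, \emph{Probability measures on the space of persistence diagrams}, Inverse Problems \textbf{27} (2011), 124007.

\bibitem{Munch}
E.~Munch, K.~Turner, P.~Bendich, S.~Mukherjee, J.~Mattingly and J.~Harer, \emph{Probabilistic Fr\'echet means for time varying persistence diagrams}, Electron. J. Stat. \textbf{9} (2015), 1173--1204.

\bibitem{NS}
A.~Naor and G.~Schechtman, \emph{Planar earthmover is not in $L_1$}, SIAM J. Comput. \textbf{37} (2007), 804--826.

\bibitem{TMMH}
K.~Turner, Y.~Mileyko, S.~Mukherjee and J.~Harer, \emph{Fr\'echet means for distributions of persistence diagrams}, Discrete Comput. Geom. \textbf{52} (2014), 44--70.

\end{thebibliography}

\end{document}
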